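\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\divisor}{div}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{\bf A short construction of three sequences of canonical covers of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen Bin found three unbounded families of regular surfaces whose canonical map is two-to-one onto a surface of general type, one of them with canonical base points. We give a short proof of this theorem, in which all three canonical systems are read off a single list of monomials.
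\end{abstract}

\blfootnote{\textbf{Mathematics Subject Classification (2020):} 14J29.}
\blfootnote{\textbf{Key words:} Surfaces of general type, Canonical maps, Double covers.}

\section{Introduction}

Consider a smooth complex projective surface $X$ of general type, and let $\Sigma\subset\PP^{p_g(X)-1}$ be the image of its canonical map. A.~Beauville showed that there are only two possibilities for the geometric genus of $\Sigma$.

\begin{Theorem}[{\cite[Theorem 3.1]{Be}}]
Suppose that $\dim\Sigma=2$. Then either $p_g(\Sigma)=0$, or $p_g(\Sigma)=p_g(X)$ and a desingularization of $\Sigma$ has birational canonical map.
\end{Theorem}

In the second case it is hard to make the canonical map of $X$ non-birational. The first examples with unbounded $p_g$ are due to Beauville (see \cite[\S2.9]{Ca}) and have degree $2$. C.~Ciliberto, R.~Pardini and F.~Tovena extended his method and obtained further irregular sequences \cite{CPT1}, and then regular ones \cite{CPT2}. A survey is given by M.~Mendes Lopes and R.~Pardini in \cite{MP}. The purpose of this note is to give a simpler proof of the following later result of Nguyen Bin.

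\begin{Theorem}[{\cite[Theorem 2]{Ng}}]\label{main}
For all integers $m,n\ge2$, each row of the table below is realized by a minimal surface $X$ of general type whose canonical map has degree $2$ and whose canonical image $\Sigma$ is a surface of general type.
\[
\begin{array}{|c|c|c|c|c|}
\hline
K_X^2 & p_g(X) & q(X) & \deg\Sigma & \text{base locus of } |K_X|\\
\hline
16mn & 2mn+3 & 0 & 8mn & \text{empty}\\
\hline
16mn-8 & 2mn+2 & 0 & 8mn-4 & \text{empty}\\
\hline
16mn-2 & 2mn+2 & 0 & 8mn-2 & \text{two simple points}\\
\hline
\end{array}
\]
\end{Theorem}

The surfaces we use are Nguyen's. The four branch curves on $\PP^1\times\PP^1$, and the two ways of giving their union a quadruple point, come from \cite{Ng}. There the surfaces are treated as three $\mathbb Z_2^3$-covers by means of Pardini's theory \cite{Pa}. Each has its own building data, its canonical map is studied through a nodal quotient, and the base points are found through a further intermediate cover.

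We pass instead to a double cover of $X$, by taking the square roots of the four branch equations separately. One table of monomials then gives an explicit basis of $H^0(K_X)$ in all three cases, and the degree of the canonical map can be seen from this basis. One local computation handles both quadruple points and gives the base ideal. No building data or intermediate quotients are needed. Writing an abelian cover as a quotient of a fibre product of cyclic covers is a standard device; see \cite{Hu} for a recent use over $\PP^n$.

\section{Fibre products of double coverings}

Let $S$ be a smooth projective surface, let $L_1,\dots,L_r$ be divisors on $S$, and let $0\neq h_i\in H^0(2L_i)$. The equations $z_i^2=h_i$ define a surface $V$ in the total space of $\bigoplus\OO_S(L_i)$. It is finite of degree $2^r$ over $S$. The direct image of $\OO_V$ is the direct sum of the line bundles $\OO_S(-\sum_{i\in I}L_i)$, one for each squarefree monomial $\prod_{i\in I}z_i$.

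We call the $h_i$ \emph{transverse} at a point if those which vanish there have linearly independent differentials. In particular, at most two of them vanish there.

\begin{Proposition}\label{cover}
If the $h_i$ are transverse at a point of $S$, then $V$ is smooth above it. For any local coordinates $\xi,\eta$ at that point and any local trivializations of the $\OO_S(L_i)$, the form $d\xi\wedge d\eta/(z_1\cdots z_r)$ is regular and nonzero above it.
\end{Proposition}

\begin{proof}
Changing coordinates multiplies the form by a unit, so we may assume that the vanishing $h_i$ are among $\xi,\eta$. Replacing each of them by $z_i$ gives local coordinates on $V$, and $dh_i/z_i=2\,dz_i$. The other $z_i$ are units.
\end{proof}

For the irregularity in the last two rows we also use Grauert--Riemenschneider vanishing.

\begin{Proposition}[{\cite[Theorem 4.3.9]{La}}]\label{GR}
Let $\rho\colon X\to X_0$ be a birational morphism of projective surfaces with $X$ smooth. Then $R^i\rho_*\OO_X(K_X)=0$ for $i>0$. Hence $H^i(X,K_X)=H^i(X_0,\rho_*\OO_X(K_X))$ for all $i$.
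\end{Proposition}

\section{Construction}

\subsection{The surfaces and their invariants}\label{first}

Let $Y=\PP^1\times\PP^1$, with affine coordinates $x,y$. Put $F=\{x=\infty\}$, $G=\{y=\infty\}$ and $\OO(i,j)=\OO_Y(iF+jG)$. On any surface lying over $Y$, we write $H$ for the pullback of $mF+nG$. Choose general sections
\[
a,b\in H^0(\OO(2,2)),\qquad f\in H^0(\OO(2m,0)),\qquad g\in H^0(\OO(0,2n)),
\]
and let $W\to Y$ be the cover of degree $16$ defined by
\[
s^2=a,\qquad t^2=b,\qquad u^2=f,\qquad v^2=g.
\]
Thus $s,t,u,v$ have bidegrees $(1,1),(1,1),(m,0),(0,n)$. We also regard them as rational functions on $W$. Only the trivial summand of the direct image of $\OO_W$ has sections, so $W$ is connected.

Let $\iota$ be the involution that changes all four signs, and put $X_0=W/\iota$. This surface has degree $8$ over $Y$, so $H^2=16mn$ on $X_0$. The direct image of $\OO_{X_0}(H)$ on $Y$ has one summand $\OO(i,j)$ for each even squarefree monomial:
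\[
\begin{array}{c|cccccc}
\text{monomial} & 1 & st & uv & su,\ tu & sv,\ tv & stuv\\
\hline
(i,j) & (m,n) & (m-2,n-2) & (0,0) & (-1,n-1) & (m-1,-1) & (-2,-2)
\end{array}
\]
By the K\"unneth formula, all these bundles have $H^1=0$ and only the first three have sections. Hence $H^1(X_0,H)=0$, and a basis of $H^0(X_0,H)$ is
\begin{equation}\label{basis}
x^iy^j\ \ (i\le m,\ j\le n),\qquad x^iy^j\,st\ \ (i\le m-2,\ j\le n-2),\qquad uv,
\end{equation}
where $i,j\ge0$. It has $(m+1)(n+1)+(m-1)(n-1)+1=2mn+3$ elements. So far we have not used the generality of $a,b,f,g$.

By Bertini's theorem, $a,b,f,g$ are everywhere transverse. Hence $W$ is smooth, and $\iota$ acts freely because $s,t,u,v$ have no common zero. So $X:=X_0$ is smooth. Consider the $\iota$-invariant form
\[
\omega=\frac{dx\wedge dy}{stuv}.
\]
On $Y$ the numerator has divisor $-2F-2G$, and $stuv$ has bidegree $(m+2,n+2)$. Proposition~\ref{cover} therefore gives $\divisor(\omega)=H$ on $W$, and hence on $X$. In particular $|K_X|$ is base point free and $K_X^2>0$, so $X$ is minimal of general type, with
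\[
K_X^2=16mn,\qquad p_g(X)=2mn+3,\qquad q(X)=h^1(K_X)=0.
\]

\subsection{The canonical map and its image}\label{map}

The space $H^0(K_X)$ has the basis $\mu\omega$, where $\mu$ runs through \eqref{basis}. So the function field $\CC(\Sigma)$ is generated by the ratios of these monomials. Since $m,n\ge2$, the list contains $x$, $x^2$, $xy$, $st$ and $uv$, and therefore
\[
\CC(\Sigma)=\CC(x,y,st,uv).
\]
Over $\CC(x,y)$ this field has the basis $1,st,uv,stuv$, whereas the eight even monomials form a basis of $\CC(X)$. Thus the canonical map has degree $2$.

The forms $\mu\omega$ involve only $x,y,st,uv$, so they are rational $2$-forms on a desingularization $\Sigma'$ of $\Sigma$. They are regular on $\Sigma'$ because they are regular on $X$: a pole along a curve persists under pullback by a generically finite surjective morphism. Their ratios generate $\CC(\Sigma')$. So the canonical map of $\Sigma'$ is birational, and $\Sigma$ is of general type. \emph{Both arguments remain valid if the monomial $1$ is deleted from \eqref{basis}.}

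Finally, $|K_X|$ is base point free, so $\deg\Sigma=K_X^2/2=8mn$. This proves the first row of Theorem~\ref{main}.

\subsection{Variations}

Now take $a,b,f,g$ general among the sections with multiplicities $\alpha,1,1,\gamma$ at the point $P=(0,0)$, where
\[
(\alpha,\gamma)=(1,1)\ \text{ in Variation 1},\qquad (\alpha,\gamma)=(2,0)\ \text{ in Variation 2}.
\]
The roots of $f$ and $g$ are simple. The linear systems in which $a$ and $b$ move contain $x^2,y^2,x^2y^2$, so their only base point is $P$, and the initial forms of $a$ and $b$ at $P$ are arbitrary. By Bertini's theorem, $a,b,f,g$ are transverse away from $P$, and the curve $abfg=0$ has four distinct tangents at $P$.

Define $W$, $\iota$, $X_0$ and $\omega$ as before. The surface $W$ is a local complete intersection with isolated singularities, so $W$ and $X_0$ are normal. Above $P$ we have $s=t=u=0$, and $\iota$ identifies $v$ with $-v$. So $X_0$ has a single point $p$ above $P$, and every monomial in \eqref{basis} other than $1$ vanishes at $p$. On $X_0\setminus\{p\}$ nothing has changed: it is smooth, and $\divisor(\omega)=H$ there.

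\medskip
\noindent\emph{Resolution of $p$.}
The cover $T\to Y$ given by $t^2=b$, $u^2=f$ is smooth. It has one point $Q$ above $P$, with local coordinates $u,t$. Near $Q$, the functions $a$ and $g$ are power series in $f=u^2$ and $b=t^2$. They vanish at $Q$ to orders $2\alpha$ and $2\gamma$, and the initial form of $ag$ is proportional to
\[
(t^2-c_1u^2)(t^2-c_2u^2),\qquad c_1\ne c_2,\quad c_1c_2\ne0 .
\]
Let $\widetilde T$ be the blow-up of $T$ at $Q$, with exceptional line $\ell$. In its two charts $(e,\lambda)=(u,t/u)$ and $(e,\lambda)=(t,u/t)$, write
\[
u=eu',\qquad a=e^{2\alpha}a',\qquad g=e^{2\gamma}g'.
\]
The strict transform $a'g'=0$ meets $\ell=\{e=0\}$ transversally at four distinct points, none of which lies on $u'=0$.

Let $\widetilde W\to\widetilde T$ be the cover $s'^2=a'$, $v'^2=g'$, formed with the pullbacks of $\OO(1,1)$ and $\OO(0,n)$ twisted by $-\alpha\ell$ and $-\gamma\ell$. It is smooth by Proposition~\ref{cover}. The pullback $\Gamma$ of $\ell$ has $\Gamma^2=-4$. At each point of $\Gamma$, local coordinates are given by $e$ and one of $\lambda,s',v'$. The formulas $s=e^\alpha s'$, $v=e^\gamma v'$ define a morphism $\widetilde W\to W$ which is an isomorphism over $Y\setminus\{P\}$. Since $\alpha+\gamma=2$, we have near $\Gamma$, up to units,
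\[
\omega\ \sim\ \frac{df\wedge db}{stuv}\ \sim\ \frac{du\wedge dt}{sv}\ \sim\ \frac1e\cdot\frac{de\wedge d\lambda}{s'v'} .
\]
So $\omega$ has a simple pole along $\Gamma$, by Proposition~\ref{cover}.

The involution lifts to $\widetilde W$ as
\[
\iota(e,\lambda,s',v')=\bigl(-e,\ \lambda,\ (-1)^{\alpha+1}s',\ (-1)^{\gamma+1}v'\bigr).
\]
In Variation 1 this is a reflection along $\Gamma$. In Variation 2 it is free, because $v'=v$ does not vanish on $\Gamma$. Hence $X:=\widetilde W/\iota$ is a smooth projective surface, and the reduced image $E$ of $\Gamma$ has local equation $e^2$ in Variation 1 and $e$ in Variation 2. As $d(e^2)/e^2=2\,de/e$, in both cases
\[
K_X=\divisor(\omega)=H-E,\qquad K_X^2=16mn+E^2 .
\]

\medskip
\noindent\emph{The canonical system.}
The birational morphism $\rho\colon X\to X_0$ has reduced fibre $E$ over the normal point $p$. So $\rho_*\OO_X(K_X)=\mathfrak m_p(H)$, where $\mathfrak m_p$ is the ideal sheaf of $p$. In the exact sequence
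\[
0\to H^0(\mathfrak m_p(H))\to H^0(X_0,H)\to\CC\to H^1(\mathfrak m_p(H))\to H^1(X_0,H)=0,
\]
evaluation at $p$ is nonzero on $1$ and zero on the rest of \eqref{basis}. Thus the forms $\mu\omega$ with $\mu\ne1$ are a basis of $H^0(K_X)$, and $H^1(K_X)=0$ by Proposition~\ref{GR}. We obtain
\[
p_g(X)=2mn+2,\qquad q(X)=0.
\]
By Section~\ref{map}, the canonical map has degree $2$ onto a surface of general type.

The sections $x^iy^j\neq1$ of $\OO(m,n)$ have no common zero other than $P$, so $|K_X|$ has no base point outside $E$. Near $\Gamma$, the monomials $\mu\neq1$ generate the ideal
\begin{equation}\label{ideal}
(x,y,st,uv)=(u^2,t^2,st,uv)=(e^2,\ e^{\gamma+1}u'v'),
\end{equation}
because $(u^2,t^2)=(e^2)$ and $e$ divides both $s$ and $t$. Dividing \eqref{ideal} by the local equation of $E$ gives the pullback to $\widetilde W$ of the base ideal of $|K_X|$.

\subsubsection{Variation 1}

Here $E$ pulls back to $2\Gamma$, so $E^2=\frac12(2\Gamma)^2=-8$ and $K_X^2=16mn-8$. The ideal \eqref{ideal} is $(e^2)$, and $e^2$ is the equation of $E$. Hence $|K_X|$ is base point free, $X$ is minimal of general type, and $\deg\Sigma=K_X^2/2=8mn-4$. This proves the second row.

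\subsubsection{Variation 2}

Here $E$ pulls back to $\Gamma$, so $E^2=\frac12\Gamma^2=-2$ and $K_X^2=16mn-2$. Since $v'$ is a unit, dividing \eqref{ideal} by $e$ leaves $(e,u')$. This ideal defines one reduced point of $\widetilde T$, which lies off the branch curve $a'g'=0$. It therefore defines four reduced points of $\widetilde W$, and the base scheme of $|K_X|$ consists of their two images under the \'etale map $\widetilde W\to X$.

There is no fixed curve, so $K_X$ is nef and $X$ is minimal of general type. Blowing up the two simple base points resolves the canonical map, so $\deg\Sigma=(K_X^2-2)/2=8mn-2$. This proves the third row and completes the proof of Theorem~\ref{main}.\qed

\begin{Remark}
The curves defined by $a,b,f,g$ are the divisors $D_{100},D_{101},D_{110},D_{111}$ of \cite{Ng}. The description of the last two families as resolutions of an elliptic singularity, with $E^2=-8$ and $E^2=-2$, is noted in \cite[Remarks 1 and 2]{Ng} as a consequence of the tables in \cite{AP}. The proof above does not depend on those tables.
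\end{Remark}

\end{document}
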